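\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\k{\Bbbk}
\def\E{\mathcal{E}}
\def\m{\mathfrak{m}}
\def\ot{\otimes}
\def\YD{{}^K_K\mathcal{YD}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Hopf algebras of tame corepresentation type]{Hopf algebras of tame corepresentation type without the dual Chevalley property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a finite-dimensional Hopf algebra over an algebraically closed field of characteristic $0$, and let $\gr(H)\cong R\times H_{[0]}$ be the graded Hopf algebra of its standard filtration. We prove that $H$ and $\gr(H)$ always have the same corepresentation type. Whenever $H$ is not generated by its coradical, we give necessary and sufficient conditions on $R$ and $H_{[0]}$ for this type to be tame. This extends a theorem of Yu and Liu on coradically graded Hopf algebras. In the larger class there are tame Hopf algebras whose diagram $R$ is wild.
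\end{abstract}
\maketitle

\section{Introduction}
By Drozd's theorem \cite{Dro79}, a finite-dimensional algebra over an algebraically closed field $\k$ is of finite, tame or wild type. The corepresentation type of a finite-dimensional Hopf algebra $H$ is the type of the algebra $H^*$. Tameness has been studied in depth for group algebras \cite{Erd90}, finite group schemes \cite{Far06} and basic Hopf algebras \cite{Liu06,HL09,Liu13}.

Let $\operatorname{char}\k=0$. Suppose that $H$ has the dual Chevalley property, that is, its coradical $H_0$ is a Hopf subalgebra. Finite type was characterized by Yu, Li and Liu \cite{YLL23}. Yu and Liu \cite[Theorem 1.2]{YL24} proved that the coradically graded Hopf algebra of $H$ is of tame corepresentation type exactly when it is $(\k\langle x,y\rangle/I)^*\times H_0$, where, for some $a\neq0$, $m\geq1$ and $n\geq2$, the ideal $I$ is one of
\begin{itemize}
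\item[(1)] $(x^2-y^2,\ yx-ax^2,\ xy)$;
\item[(2)] $(x^2,\ y^2,\ (xy)^m-a(yx)^m)$;
\item[(3)] $(x^n-y^n,\ xy,\ yx)$;
\item[(4)] $(x^2,\ y^2,\ (xy)^mx-(yx)^my)$.
\end{itemize}
Yu \cite{Yu26} studies coquasi-Hopf algebras under the same hypothesis on the coradical. The proof in \cite{YL24} rests on the fact that a smash product with a semisimple Hopf algebra does not change the representation type.

For an arbitrary $H$, Andruskiewitsch and Cuadra \cite{AC13} replace $H_0$ by the \emph{Hopf coradical} $H_{[0]}$, the subalgebra generated by $H_0$. Its wedge powers form the \emph{standard filtration}, and the associated graded Hopf algebra is a biproduct $\gr(H)\cong R\times H_{[0]}$. Hopf algebras with $H_0\neq H_{[0]}\neq H$ are constructed, for instance, in \cite{GG19}. Put
$$K=(H_{[0]})^*,\qquad A=R^*=\bigoplus_{n\geq0}A_n,\qquad V=A_1.$$
Then $A$ is a graded $K$-module algebra generated by $V$. We say that $A$ has a \emph{cubic quotient} if its quotient by some $K$-stable graded ideal is $\k[t]/(t^3)$. Our main result is the following; it is proved in Subsection \ref{sub:end}.

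\begin{theorem}\label{main}
Let $\k$ be an algebraically closed field of characteristic $0$, and let $H$ be a finite-dimensional Hopf algebra over $\k$ which is not generated by its coradical. Then $H$ is of tame corepresentation type if and only if $\gr(H)$ is, if and only if one of the following holds:
\begin{itemize}
\item[(i)] $K$ is semisimple and $A\cong\k\langle x,y\rangle/I$ with $I$ of one of the forms \textup{(1)--(4)};
\item[(ii)] $K$ has Loewy length $2$ and $A\cong\k[x]/(x^2)$;
\item[(iii)] $K$ has Loewy length $2$, $V$ is a projective $K$-module of dimension $2$, $\dim A_2\leq2$, and $A$ has no cubic quotient.
\end{itemize}
In case \textup{(iii)}, $A\cong\k\langle x,y\rangle/I$, where $I$ has one of the forms \textup{(1)--(4)} or the form
\begin{itemize}
\item[(5)] $(x^2,\ yx-axy,\ y^n-bxy^{n-1})$, with $a\neq0$, $b\in\k$ and $n\geq3$.
\end{itemize}
\end{theorem}

Case (i) is the situation of \cite{YL24}. Cases (ii) and (iii) both occur, and so does the form (5), although it defines a wild algebra (Example \ref{ex}). The last condition in (iii) is automatic if $V$ is simple. The proof also gives the following statement, which fails in characteristic $2$ (Example \ref{ex2}).

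\begin{theorem}\label{main2}
Every finite-dimensional Hopf algebra $H$ over an algebraically closed field of characteristic $0$ has the same corepresentation type as $\gr(H)$.
\end{theorem}

Both theorems remain true if $H_{[0]}$ is replaced by any proper Hopf subalgebra containing $H_0$. If $H=H_{[0]}$, then $\gr(H)=H$, and we do not classify the tame Hopf algebras of this kind. Criteria for the equality $H=H_{[0]}$ are given in \cite{XH26}.

Section \ref{s2} collects criteria for wildness and fixes notation. Section \ref{s3} describes the diagram. The graded case is settled in Section \ref{s4}, and the passage from $\gr(H)$ to $H$ in Section \ref{s5}. Section \ref{s6} contains examples.

\section{Preliminaries}\label{s2}
From now on $\k$ is algebraically closed of characteristic $0$. Modules are finite-dimensional left modules. ``Tame'' excludes finite type.

\subsection{Representation type}
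We use the following known results on finite-dimensional algebras.
\begin{itemize}
\item[(R1)] An algebra with radical square zero is not wild (resp.\ of finite type) if and only if its separated quiver is a union of Dynkin and Euclidean (resp.\ Dynkin) diagrams; see \cite{Erd90}. Special biserial algebras are not wild \cite{WW85}.
\item[(R2)] An algebra with a non-wild degeneration is not wild \cite{Gei95}.
\item[(R3)] Over a non-wild algebra, all but finitely many indecomposable modules $Y$ of each dimension satisfy $\tau Y\cong Y$, where $\tau$ is the Auslander--Reiten translation \cite[Theorem D]{CB88}.
\item[(R4)] An algebra of infinite type has infinitely many indecomposable modules of some fixed dimension \cite{Bau85}.
\end{itemize}

\begin{lemma}\label{count}
Let $\Gamma$ be an algebra and $C$ a constant. Suppose that for each $r$ a nonempty variety $Z_r$ parametrizes $\Gamma$-modules of a fixed dimension $\leq Cr$, and that each isomorphism class occupies a subset of dimension $\leq\dim Z_r-r^2$. Then $\Gamma$ is wild.
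\end{lemma}
\begin{proof}
Otherwise all modules of dimension $d$ occur in a family $Z'$ of dimension $\leq d$, since each has at most $d$ indecomposable summands. The pairs of isomorphic modules form a constructible subset of $Z_r\times Z'$ that maps onto $Z_r$. Projecting it to $Z'$ gives $\dim Z_r\leq Cr+\dim Z_r-r^2$, which fails for large $r$.
\end{proof}

\begin{lemma}\label{summand}
Let $\Gamma\subseteq\Gamma'$ be a subalgebra which is a direct summand as a $\Gamma$-bimodule. If $\Gamma$ is wild (resp.\ of infinite type), then so is $\Gamma'$.
\end{lemma}
\begin{proof}
A $\Gamma$-module $M$ is a summand of $\Gamma'\ot_\Gamma M$. Hence infinite type passes to $\Gamma'$, and induction is finite-to-one on isomorphism classes. If $\Gamma$ is wild, pairs of $r\times r$ matrices parametrize $\Gamma$-modules of dimension linear in $r$, and the isomorphism classes are the conjugacy classes. Induce these modules, pass to an open set where the dimension is constant, and apply Lemma \ref{count}.
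\end{proof}

Part (1) of the next lemma is related to Bautista's work on derived tame self-injective algebras \cite{Bau07}. The local case of the wild algebra in part (2) is classical \cite{Rin75}.

\begin{lemma}\label{skew}
Let $K$ be a non-semisimple self-injective algebra, $\phi$ an automorphism of $K$, and $\Gamma_n=K[z;\phi]/(z^n)$.
\begin{itemize}
\item[(1)] $\Gamma_2$ is tame if $\rad^2K=0$, and wild otherwise.
\item[(2)] If $\rad^2K=0$, then $\Gamma_3/\rad^3\Gamma_3$ is wild.
\end{itemize}
In particular, $D_a=\k\langle x,y\rangle/((x^2,yx-axy)+(x,y)^3)$ is wild for $a\neq0$.
\end{lemma}
\begin{proof}
We may assume that $K$ is basic without simple blocks, and that $\phi$ permutes a complete set of primitive idempotents. The quiver of $\Gamma_n$ is that of $K$ with one more arrow starting and ending at each vertex. So all vertices of the separated quiver have degree $\geq2$. By (R1), $\Gamma_n$ is of infinite type, and it is wild unless $K$ is a Nakayama algebra. Assume that $K$ is Nakayama, and let $w$ be the sum of its arrows. If $\rad^2K=0$, then $w^2=z^2=0$ in $\Gamma_2$, which is therefore special biserial.

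For the rest of (1), keep only the blocks of $K$ of Loewy length $\geq3$ and put $(x,y)=(z,w)$. For (2), put $(x,y)=(w,z)$. In both cases, modulo $\rad^3$, the relations are $x^2=0$ and, at each vertex, $yx=axy$ with some $a\neq0$. This algebra is $\mathbb Z^2$-graded. Consider the graded modules whose homogeneous components have $r$ times the following dimensions, each component being concentrated at one vertex:
$$\begin{matrix}
 & & & &1\\
 & & &3&2\\
 &4&6&4& \\
4&6&4& & \\
2& & & &
\end{matrix}$$
Here $y$ maps to the right and $x$ maps downwards. The only relation comes from the unique square. So these modules form a variety of dimension $\geq(172-16)r^2$, while the base change group has dimension $154r^2$.

If two graded modules $M,M'$ are isomorphic as modules, the direct sums of all their shifts are isomorphic as graded modules. So $M$ and $M'$ have the same indecomposable graded summands up to shift. Hence an isomorphism class meets only finitely many orbits, and Lemma \ref{count} applies.
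\end{proof}

\subsection{The standard filtration}
We work on the dual side. Let $B$ be a finite-dimensional Hopf algebra and $J\neq0$ a nilpotent Hopf ideal. Put
$$K=B/J,\qquad \Lambda=\bigoplus_{n\geq0}J^n/J^{n+1}=A\#K.$$
For $B=H^*$ and $J=H_{[0]}^\perp$ we have $\Lambda=\gr(H)^*$. Every statement about $B$ also applies to $\Lambda$, with the same $A$ and $K$. Since $\Lambda$ is a degeneration of $B$, (R2) shows that $B$ is not wild if $\Lambda$ is not wild.

The algebra $A=A_0\oplus\dots\oplus A_N$, with $A_N\neq0$, is a connected graded Hopf algebra in $\YD$ generated by $V=A_1$. It is Frobenius \cite{FMS97}. Thus $\dim A_n=\dim A_{N-n}$, and no nonzero element of degree $<N$ is annihilated by $V$ on the left or on the right.

For a $K$-module $M$ put $c_{V,M}(v\ot w)=v_{-1}w\ot v_0$. Let $c=c_{V,V}$, and let $\mu:V\ot V\to A_2$ be the multiplication. The quantum symmetrizer on $V^{\ot n}$ factors through $A_n$; in particular $\ker\mu\subseteq\ker(1+c)$. As $A$ is finite-dimensional, a primitive element $x\neq0$ never satisfies $c(x\ot x)=x\ot x$. Consequently $c(x\ot x)=-x\ot x$ implies $x^2=0$.

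We use the following facts on finite-dimensional Hopf algebras \cite{Rad12}. They are self-injective, and the antipode $S$ and the Nakayama automorphism have finite order. Moreover $\Ext^1(\k,\k)=0$. Semisimplicity, cosemisimplicity and $S^2=\id$ are equivalent (Larson--Radford).

For a $K$-module $X$, let $K_X$ be the smallest quotient Hopf algebra of $K$ acting on $X$. Its modules are the subquotients of sums of tensor powers of $X$. If $S^2(h)$ and $h$ act alike on $X$ for all $h$, then $K_X$ is semisimple. Finally, $\E=\End_\k(V)=V\ot V^*$ is an algebra in $\YD$.

\section{Properties of the diagram}\label{s3}

\begin{lemma}\label{layers}
If $B$ is not wild, then $\dim A_n\leq2$ for all $n$.
\end{lemma}
\begin{proof}
Let $n\geq1$, $d=\dim A_n$ and $P=(B/J^{n+1})^r$, so that $J^nP\cong K^{dr}$. The surjections $f:J^nP\to K^r$ form a variety of dimension $dr^2\dim K$. An isomorphism between two of the modules $P/\ker f$ lifts to an automorphism of $P$, and this acts on $J^nP$ through $GL_r(K)$. So each isomorphism class lies in an orbit of $GL_r(K)\times GL_r(K)$. If $d\geq3$, Lemma \ref{count} shows that $B$ is wild.
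\end{proof}

\begin{lemma}\label{E}
Suppose that $\dim V=2$, $\dim A_2\leq2$ and $N\geq3$. Then there are a $2$-dimensional subalgebra $E\subseteq\E$ in $\YD$ and a right action of $E$ on $V$ in $\YD$ such that:
\begin{itemize}
\item[(1)] $V$ is an $E$-bimodule, free of rank one on each side;
\item[(2)] multiplication induces isomorphisms $V^{\ot_En}\cong A_n$ for $0<n<N$;
\item[(3)] $ab=(a_{-1}\cdot b)a_0$ for all $a,b\in E$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $E$ be the algebra of pairs $e=(r,l)$ of linear operators on $V$ such that $r(u)v=u\,l(v)$ in $A$. Write $ue=r(u)$ and $ev=l(v)$. The defining condition is the kernel of a morphism
$$({}^*V\ot V)\oplus(V\ot V^*)\to{}^*V\ot A_2\ot V^*$$
in $\YD$. So $E$ and both actions belong to $\YD$. Each of $r,l$ determines the other. In $A_3$ we have
$$u\cdot(ev)e'\cdot w=ue\cdot v\cdot e'w=u\cdot e(ve')\cdot w.$$
Since $Vv'V\neq0$ for $0\neq v'\in V$, the two actions commute.

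The bilinear forms in $A_2^*$ have no common left or right kernel, so one of them, $\beta$, is nondegenerate. Then $A_2^*$ is spanned by $\beta$ and $\beta(\cdot,\theta\,\cdot)$ for some $\theta\in\E$, and $e\mapsto l$ identifies $E$ with the centralizer of $\theta$. The operator $\theta$ is not scalar, because the actions commute. Hence $\dim E=\dim A_2=2$, and (1) follows.

The map $V^{\ot_En}\to A_n$ is onto. Let $n<N$. If $w$ lies in its kernel, then $we$ maps to an element annihilated by $V$, hence to $0$. Thus $A_n$ is a right $E$-module and $A_n\ot_EV$ maps onto $A_{n+1}$. So $\dim A_n$ does not increase for $n\geq1$. As $\dim A_{N-1}=2$, we obtain (2).

For (3), put $l_1(a)(u\ot v)=au\ot v$ and $l_2(a)(u\ot v)=a_{-1}u\ot a_0v$. Then
$$c\,l_1(a)=l_2(a)\,c,\qquad l_2(a)l_1(b)=l_1(a_{-1}\cdot b)l_2(a_0).$$
Under $l_1$, the space $\ker\mu$ is a free $E$-module of rank one, and $c=-1$ on it. Hence $l_1=l_2$ on $\ker\mu$, and the second identity gives (3).
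\end{proof}

\begin{corollary}\label{list}
If $\dim V=2$ and $\dim A_2\leq2$, then $A\cong\k\langle x,y\rangle/I$ with $I$ of one of the forms \textup{(1)--(5)}.
\end{corollary}
\begin{proof}
If $N=2$, then $\mu$ is a nondegenerate bilinear form on a plane. This gives (2) with $m=1$ if there are two independent isotropic vectors, and (1) with $a=2$ otherwise. Let $N\geq3$. If $E\cong\k\times\k$, a basis of $V$ adapted to the idempotents satisfies $x^2=y^2=0$ or $xy=yx=0$. The single further relation, in degree $N$, involves both surviving monomials, because $A$ is Frobenius. This gives (2), (3) or (4). If $E=\k[\xi]/(\xi^2)$, take a generator $y$ of $V$ and put $x=\xi y$. Then $y\xi=a\xi y$, so $x^2=0$ and $yx=axy$. Also $xy^{N-1}\neq0$, as $xy^{N-2}$ is not in the socle. This gives (5).
\end{proof}

\begin{lemma}\label{ss}
In Lemma \ref{E}, suppose that the $K$-module $E$ is the injective hull of $\k$. Then $E\#K$ is semisimple.
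\end{lemma}
\begin{proof}
Every nonzero $K$-stable ideal of $E$ contains the socle $\k1$, so $E$ is $K$-simple. By Skryabin's theorem \cite[Theorem 4.2]{Skr07}, the Hopf modules over a finite-dimensional simple comodule algebra are projective over that algebra. Thus all $E\#K$-modules are projective over $E$.

Put $z_a=a_0S^{-1}(a_{-1})\in E\#K$ for $a\in E$. Lemma \ref{E}(3) is equivalent to $ba=a_0(S^{-1}(a_{-1})\cdot b)$, so $z_a$ commutes with $E$. The Yetter--Drinfeld condition gives $h_2z_aS^{-1}(h_1)=z_{h\cdot a}$. Let $t\neq0$ be a left integral of $K$. Since $E$ is projective over $K$, there is $e\in E$ with $t\cdot e=1$.

Now we average as in Maschke's theorem. The rule $h\cdot\varphi=h_2\varphi S^{-1}(h_1)$ is an action of $K$ on the $E$-linear maps between two $E\#K$-modules, and its invariants are $K$-linear. If $p$ is a surjection of $E\#K$-modules with an $E$-linear section $s$, then $t\cdot(sz_e)$ is $E\#K$-linear and $p\circ(t\cdot(sz_e))=z_{t\cdot e}=\id$.
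\end{proof}

\begin{lemma}\label{chev}
If $K$ is semisimple and $A$ maps onto some $D_a$ as a graded algebra, then $B$ is wild.
\end{lemma}
\begin{proof}
By the Wedderburn--Malcev theorem, $B/J^3$ is a quotient of the tensor algebra $T_K(J/J^2)$ by an ideal lying in degrees $\geq2$ and containing all degrees $\geq3$. Such an ideal is homogeneous, so $B/J^3\cong(A/A_{\geq3})\#K$. As $K$ is cosemisimple, $A/A_{\geq3}$ is a bimodule summand of this algebra. Apply Lemmas \ref{summand} and \ref{skew}.
\end{proof}

\section{Graded Hopf algebras of tame corepresentation type}\label{s4}
In this section $K$ is not semisimple. Conditions (ii) and (iii) are those of Theorem \ref{main}.

\begin{proposition}\label{nec}
The algebra $\Lambda$ is of infinite type. If it is not wild, then \textup{(ii)} or \textup{(iii)} holds.
\end{proposition}
\begin{proof}
Since $\dim A_N=1$, the subalgebra $K\oplus\Lambda_N$ has the form $K[z;\phi]/(z^2)$. It has the bimodule complement $\bigoplus_{0<n<N}\Lambda_n$. By Lemmas \ref{summand} and \ref{skew}, $\Lambda$ is of infinite type, and it is wild unless $\rad^2K=0$.

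Assume that $\Lambda$ is not wild. A cubic quotient of $A$ would give a quotient $K[t;\phi']/(t^3)$ of $\Lambda$, contrary to Lemma \ref{skew}(2). By Lemma \ref{layers}, it remains to show that $V$ is projective if $\dim V=2$. Suppose that it is not.

Each indecomposable $K$-module is simple or projective. Let $T$ be simple and non-projective. The coevaluation $\k\to T\ot T^*$ does not factor through a projective module, since $\id_T$ does not. So $\k$ is a summand of $T\ot T^*$. Therefore $V\ot T$ and ${}^*V\ot T$ are not projective, and each has a non-projective simple summand.

The quiver of $\Lambda$ has $\dim\Ext^1_K(T,T')+\dim\Hom_K(V\ot T,T')$ arrows from $T$ to $T'$. Hence, in the separated quiver, the full subgraph on the non-projective simple $K$-modules has all degrees $\geq2$. By (R1), each of these vertices has degree exactly $2$ in the whole separated quiver. So $V\ot T$ is simple and non-projective whenever $T$ is. Starting with $T=\k$, we find that all $V^{\ot n}$ are simple, which is absurd.
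\end{proof}

For the rest of this section, let $K$ have Loewy length $2$ and let $V$ be projective of dimension $2$. The injective hull $I_\k$ of $\k$ has length $2$, and its top is a character $\eta$. The projective cover $P_\k$ has socle $\eta^{-1}$. Since $\Omega^{-n}\k\cong\eta^n$, a relation $\eta^n=\k$ gives a non-nilpotent class in $\Ext^n_K(\k,\k)$. By graded commutativity, \emph{$\eta$ has even order}.

The projective module $\E\cong V^*\ot V$ has $\k$ as a submodule and as a quotient. Hence
\begin{equation}\label{EE}
\E\cong I_\k\oplus P_\k,\qquad \operatorname{soc}\E=\k1\oplus\k f,\qquad \k f\cong\eta^{-1}.
\end{equation}

Call a subalgebra $E\subseteq\E$ \emph{admissible} if it is a $K$-submodule isomorphic to $I_\k$, and $V$ has a $K$-linear right $E$-action for which $V$ is a bimodule, free of rank one on each side, and $\mu$ is $E$-balanced.

\begin{lemma}\label{adm}
If \textup{(iii)} holds, there is an admissible $E$. For $N\geq3$, the algebra of Lemma \ref{E} is admissible.
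\end{lemma}
\begin{proof}
Let $N\geq3$. If $E\not\cong I_\k$, then $E=\k\oplus\k f$, and $f^2\in\k$ because $\eta\neq\k$. If $f^2=0$, then $fV\oplus fA_2\oplus A_{\geq3}$ is a $K$-stable ideal, which gives a cubic quotient. Otherwise we may take $f^2=1$, and $\frac12(1\ot1+f\ot f)$ is a $K$-invariant separability element of $E$. Then $V$ is a summand of the projective $E\#K$-module $E\ot V$. As $V\ot_E-$ is an autoequivalence, $E$ is projective over $E\#K$, hence over $K$. This is false, since $\k$ is a summand of $E$.

Let $N=2$. Define $a^\dagger$ by $\mu(a^\dagger u\ot v)=\mu(u\ot av)$. Then $u\ot a\mapsto a^\dagger u$ is a $K$-linear right action of $\E$, because $\mu$ identifies $V$ with $A_2\ot V^*$. Let $E=\k1+\k e$ be a summand $I_\k$ of $\E$. It is a subalgebra by the Cayley--Hamilton theorem. It is admissible if the commutator $[e,e^\dagger]$ vanishes, and this commutator is a $K$-map $\eta\ot V\ot\eta\to V$.

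Suppose that $\eta^2\neq\k$. Then $f^2=0$ by \eqref{EE}, so $V$ is not simple. Thus $V\cong P_\k\ot g\cong g\ot P_\k$ for a character $g$ commuting with $\eta$. The top $\eta^2g$ of $\eta\ot V\ot\eta$ is neither $g$ nor $\eta^{-1}g$, as $\eta$ has even order. So $[e,e^\dagger]=0$.

Suppose that $\eta^2=\k$. Then we may replace $e$ by $e+sf$ for any $s\in\k$. The space $\Hom_K(\eta\ot V\ot\eta,V)$ has dimension $\leq1$, since $V$ has no repeated composition factor. So $[e+sf,e^\dagger+sf^\dagger]$ is a scalar polynomial in $s$ times a fixed map, and we are done unless it is a nonzero constant. In that case, modulo scalars,
$$f^\dagger\equiv\alpha f,\qquad e^\dagger\equiv\alpha e+\beta f,\qquad\beta\neq0.$$
Then the automorphism $a\mapsto-a^\dagger$ of the Lie algebra $\E/\k\cong\mathfrak{sl}_2$ is not diagonalizable, so it is regular unipotent. Its only invariant plane is a Borel subalgebra, and its only invariant line is the nilradical of that subalgebra. As $f^2\in\k$, it follows that $f^2=0$ and that $e$ preserves the $K$-stable line $fV$. The action on this line is a $K$-linear retraction $E\to\k$, a contradiction.
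\end{proof}

Fix an admissible $E$, and put $\tilde K=E\#K$ and $\tilde\Lambda=T_E(V)\#K$. Then $\Lambda$ is a quotient of the truncated algebra $\Gamma=K\oplus\tilde\Lambda_1\oplus\dots\oplus\tilde\Lambda_N$. The next proof follows the pattern of Drozd's nodal algebras \cite{Dro90}.

\begin{lemma}\label{nodal}
Let $\pi\in K$ be an idempotent which is central in $\tilde\Lambda$. If $\pi\tilde K$ is semisimple, then $\pi\Gamma$ is not wild.
\end{lemma}
\begin{proof}
We omit $\pi$ from the notation. A simple $\tilde K$-module $U$ is projective over $K$. For a simple $K$-module $T$, the module $E\ot T$ has length $2$ over $K$, and $\Hom_{\tilde K}(E\ot T,U)=\Hom_K(T,U)$. It follows that there are three possibilities for $U|_K$:
\begin{itemize}
\item[(a)] a simple projective module, which occurs in exactly one other $U'$, also of type (a);
\item[(b)] a sum of two distinct simple projective modules, which occur in no other $U'$;
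\item[(c)] an indecomposable projective module of length $2$.
\end{itemize}
Each indecomposable projective module of length $2$ arises exactly once in (c).

Cut all algebras down by a basic idempotent of $K$. Then $\tilde K=\prod_U\End_\k(U)$ with $\dim U\leq2$. The invertible bimodule $\tilde\Lambda_1$ equals $\bigoplus_U\Hom_\k(U,U^+)$ for a permutation $U\mapsto U^+$, and $\tilde\Lambda$ is its tensor algebra.

For $U$ of type (b), $K$ has a direct factor $\k\times\k\subset\End_\k(U)$. Replace each such factor by the algebra generated by $\left(\begin{smallmatrix}0&0\\1&s\end{smallmatrix}\right)$. This gives a family $\Gamma_s=K_s\oplus\tilde\Lambda_1\oplus\dots\oplus\tilde\Lambda_N$, with $\Gamma_s\cong\Gamma$ for $s\neq0$. By (R2), it suffices to treat $\Gamma_0$.

Choose bases of the spaces $U$ in which the idempotents of $K_0$ are diagonal and $K_0$ is lower triangular. Let $K^\sharp$ be the product of the lower triangular matrix algebras. Then $\Gamma^\sharp=K^\sharp\oplus\tilde\Lambda_1\oplus\dots\oplus\tilde\Lambda_N$ is a basic Nakayama algebra. Its arrows are the matrix units leading from the first to the second basis vector of $U$, and from the last basis vector of $U$ to the first one of $U^+$.

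By (a)--(c), $\rad K_0$ and $\rad K^\sharp$ have the same dimension, so $\rad\Gamma_0=\rad\Gamma^\sharp$. Also each primitive idempotent of $K_0$ is a sum of two primitive idempotents of $K^\sharp$. Thus $\Gamma_0$ is obtained from a Nakayama algebra by gluing vertices in pairs. It is special biserial, and (R1) applies.
\end{proof}

\begin{theorem}\label{graded}
Let $K$ be any non-semisimple Hopf algebra as in Section \ref{s2}. Then $\Lambda$ is tame if \textup{(ii)} or \textup{(iii)} holds, and wild otherwise.
\end{theorem}
\begin{proof}
By Proposition \ref{nec} and Lemma \ref{skew}(1), we only have to show that (iii) excludes wildness. For $N\geq3$ this follows from Lemmas \ref{adm}, \ref{ss} and \ref{nodal}.

Let $N=2$ and let $E$ be admissible. Let $\Sigma$ be the set of composition factors of the modules $V^{\ot n}\ot T$, where $n\geq0$ and $T$ is simple and non-projective. The simple modules outside $\Sigma$ are projective. The set $\Sigma$ is stable under tensoring with $V$ and with its duals, which are $K_V$-modules. By adjunction, so is its complement. Hence $\Sigma$ defines an idempotent $\pi\in K$ which is central in $\tilde\Lambda$ and in $\Lambda$.

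Every $\tilde K$-module $M$ is a $K$-summand of $E\ot M$, hence projective over $K$. So every $E\ot T$ is projective over $\tilde K$. If $T$ is simple and non-projective, then $E\ot T$ is indecomposable over $K$, hence simple over $\tilde K$. Next,
$$E\ot V\ot M=(E\ot V)\ot_E(E\ot M),$$
and $E\ot V$ is an extension of two invertible $E$-bimodules, namely $V$ and the kernel of $E\ot V\to V$. By induction, all composition factors of $E\ot T$ are projective for $T\in\Sigma$. Thus $\pi\tilde K$ is semisimple, and $\pi\Lambda$ is not wild by Lemma \ref{nodal}.

The algebra $(1-\pi)\Lambda$ is self-injective with semisimple part of degree $0$. So $(1-\pi)\Lambda_2$ annihilates its non-projective indecomposable modules. On its separated quiver, $T\mapsto\dim T$ is a positive additive function, because $\dim V=2$. Hence that quiver is a union of Euclidean diagrams, and (R1) applies.
\end{proof}

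\section{Corepresentation type of liftings}\label{s5}
We now show that $\Lambda$ is not wild if $B$ is not wild.

\subsection{An obstruction class}
Put $\bar B=B/J^2$. For a $\bar B$-module $Y$, let $Y^J$ be the annihilator of $J$ in $Y$, and let $\hat Y=Y/Y^J$. The action of $V\subseteq J/J^2$ gives a $K$-map $\alpha_Y:V\ot\hat Y\to JY$. The exact sequence
\begin{equation}\label{four}
0\to JY\to Y^J\to Y/JY\to\hat Y\to0
\end{equation}
defines a class $[Y]\in\Ext^2_K(\hat Y,JY)$.

For a $K$-module $M$, let $Q\to M$ be its projective cover over $\bar B$, with kernel $Q'$, and put $Y_M=Q/JQ'$. Then $Y_M/JY_M$ is projective over $K$, and $JY_M=(J/J^2)\ot_KM=V\ot M$. Moreover $\hat Y_M=M$ and $\alpha_{Y_M}=\id$. Set
$$\zeta=[Y_\k]\in\Ext^2_K(\k,V).$$

\begin{lemma}\label{zeta}
\begin{itemize}
\item[(1)] $[Y]=\alpha_Y\circ(\zeta\ot\hat Y)$ for every $\bar B$-module $Y$.
\item[(2)] $c^2\circ(\zeta\ot V)=\zeta\ot V$, and $\zeta^{\ot n}=0$ for $n>N$.
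\item[(3)] If $\zeta=0$, there is an extension $0\to V\to M_1\to\k\to0$ of $B$-modules with $\alpha_{M_1}=\id$.
\end{itemize}
\end{lemma}
\begin{proof}
If $\hat Y=M$, a lift $Q\to Y$ of $Q\to M$ factors through $Y_M$. Hence $[Y]=\alpha_Y\circ[Y_M]$. Since $\Delta(v)=v\ot1+v_{-1}\ot v_0$ in $\Lambda$, the modules $Y_\k\ot M$ and $M\ot Y_\k$ have $\alpha=\id$ and $\alpha=c_{V,M}$ respectively. Therefore $[Y_M]=\zeta\ot M$, which proves (1), and
$$M\ot\zeta=c_{V,M}\circ(\zeta\ot M).$$
Naturality of $c_{V,-}$ gives $c\circ(V\ot\zeta)=\zeta\ot V$, and the first part of (2) follows. As $\zeta$ has even degree, the displayed identity also shows that $\zeta^{\ot n}$ is invariant under the braid group. The quantum symmetrizer therefore multiplies it by $n!$. But this symmetrizer vanishes for $n>N$.

If $\zeta=0$, then $V=JY_\k$ has a complement in $Y_\k^J$, because $Y_\k/JY_\k$ is projective. The quotient of $Y_\k$ by this complement is $M_1$.
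\end{proof}

\begin{lemma}\label{verma}
Let $\bar A=A/A_{>n}$, and let $M$ be a $B/J^{n+1}$-module with $\dim M/JM=1$. Suppose that a $B$-linear map $M\ot\bar A\to M$ makes $M$ a free right $\bar A$-module of rank one. Then $B/J^{n+1}\cong\bar A\#K$ as algebras. In particular, $\zeta=0$ implies $\bar B\cong\Lambda/\Lambda_{\geq2}$.
\end{lemma}
\begin{proof}
The functor $M\ot_{\bar A}-$ from $\bar A\#K$-modules to $B/J^{n+1}$-modules is faithful. It sends the regular module to $M\ot K$. The largest quotient of $M\ot K$ which is a $K$-module is $(M/JM)\ot K\cong K$. So $M\ot K$ is cyclic, and by its dimension it is the regular module. The induced injection of endomorphism algebras is bijective, again by dimension. For the last statement, take $n=1$ and $M=M_1$, with the action $M_1\ot V\to\k\ot V\to M_1$.
\end{proof}

\subsection{The case $\dim A=2$}
The second half of the next proof adapts an argument of Broto and Henn \cite{BH93} for central subgroups in group cohomology.

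\begin{lemma}\label{odd}
If $B$ is not wild and $\dim A=2$, then $\zeta=0$. Hence $B\cong\Lambda$ as algebras.
\end{lemma}
\begin{proof}
Here $J^2=0$ and $c=-1$. Let $z\in J$ span $V$, and let $\psi$ be the character of $V$. Since $z$ spans the right $K$-coinvariants of $J$, we have $\Delta(z)=z\ot1+g\ot z$, where $g$ is group-like and $\psi(g)=-1$. Moreover $J=Bz\cong K$, and $bz=z\sigma(b)$ for the automorphism $\sigma(b)=\psi(b_1)b_2$. Note that $\sigma(z)=-z$. The algebra $B$ is free over $\k[z]$, so
$$\Ext^*_B(K,\k)=\Ext^*_{\k[z]}(\k,\k)=\k[u],\qquad\deg u=1.$$

Let $X=(F_2\to F_1\to K)$ be the beginning of a free resolution of $\k$ over $K$. Let $i:K\to X$ and $p:X\to\k$ be the canonical maps. Consider them in the stable category of $B$, the quotient of the bounded derived category by the perfect complexes. There $K[1]\cong K$, so all shifts of $X$ are represented by modules of bounded dimension. We have $\tau=\Omega^2\nu$, where the Nakayama functor $\nu$ has finite order. By (R3), all indecomposable summands of $X$ are therefore periodic.

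Choose an isomorphism $\theta:X\to X[d]$ with $d>0$. Together with $K[d]\cong K$, it induces an automorphism of the finite-dimensional space of stable maps $K\to X$. The identity is a linear combination of arbitrarily high powers of this automorphism. As $pi\neq0$ stably, we get $p\theta^ri\neq0$ for arbitrarily large $r$. For large $n$, stable maps $X\to\k[n]$ are maps in the derived category. We obtain
$$\varphi\in\Ext^n_B(X,\k)\quad\text{with}\quad\varphi i=u^n,\quad n>0.$$

Let $C=B\oplus z'B$, with $z'^2=0$ and $bz'=z'\sigma(b)$. The rule $z'\mapsto z$ defines a retraction $\varrho:C\to B$. Both $z$ and $z'$ act as zero on $\varrho^*X$. The modules $\k[z']\ot V^{\ot j}$ form a resolution of $\k$ over $C$. Tensoring it with a projective resolution of $X$ over $B$ gives
$$\Ext^n_C(X,\k)=\bigoplus_j\Ext^{n-j}_B(V^{\ot j}\ot X,\k).$$
Restrict to the exterior algebra generated by $z,z'$, and pull back along $\k\to K\to X$, $1\mapsto1$. The cohomology of that algebra is $\k[u,u']$, and the $j$th summand maps to $\k u^{n-j}u'^j$. The class $\varrho^*\varphi$ maps to $(u+u')^n$, in which $uu'^{\,n-1}$ has coefficient $n\neq0$. So some class in
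$$\Ext^1_B(V^{\ot(n-1)}\ot X,\k)=\Ext^1_B(V^{\ot(n-1)},\k)$$
has nonzero restriction to $\k[z]$. It gives a $2$-dimensional module $Y$ with $JY\neq0$. Then $[Y]=0$ and $\alpha_Y$ is invertible, so $\zeta=0$ by Lemma \ref{zeta}(1).
\end{proof}

\subsection{The case $\dim V=2$}

\begin{lemma}\label{family}
Suppose that $B$ is not wild and $\dim V=2$. Then $B$ is of infinite type, $K$ is of finite type, and some $\E^{\ot n}$ has a nonzero projective summand.
\end{lemma}
\begin{proof}
Consider the indecomposable $\bar B$-modules $Y$ of a given dimension for which $Y/JY$ is projective over $K$. We claim that $\hat Y$ is projective for all but finitely many of them.

By (R3) for $\bar B$, we may assume $\tau Y\cong Y$. A minimal projective presentation $Q_1\to Q_0$ of $Y$ has image in $JQ_0$. Hence $\nu Q_1\to\nu Q_0$ vanishes on $(\nu Q_1)^J$. So $Y^J\cong(\tau Y)^J=(\nu Q_1)^J$ is injective over $K$. Both middle terms of \eqref{four} are now projective, so $[Y]$ is invertible in the stable category of $K$. By Lemma \ref{zeta}(1), $\zeta\ot\hat Y$ is a split monomorphism there. Then so is $\zeta^{\ot n}\ot\hat Y$, which vanishes for $n>N$. This proves the claim.

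Applying the claim to the summands of the modules $Y_M$, and using (R4), we see that $K$ is of finite type.

Next let $K'=K_V$. The surjections $s:V\ot K'\to K'$ form a variety of dimension $2\dim K'$. Let $Y_s$ be the quotient of $\bar B$ by the kernel of
$$J/J^2=V\ot K\to V\ot K'\xrightarrow{\,s\,}K'.$$
As in Lemma \ref{layers}, each isomorphism class lies in an orbit of $K'^\times\times K'^\times$. These orbits have dimension $<2\dim K'$, since a one-dimensional group of scalars acts trivially. So the modules $Y_s$ have infinitely many non-isomorphic indecomposable summands $Y$, and $B$ is of infinite type.

Only finitely many of these have $\hat Y=0$, since such a $Y$ is a summand of $K$. By the claim, some $\hat Y$ is nonzero and projective over $K$. It is a $K'$-module, hence a subquotient of a sum of tensor powers of $V$. Being projective and injective, it is a summand of that sum. Finally, $\E^{\ot n}\cong V^{\ot n}\ot(V^*)^{\ot n}$.
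\end{proof}

\begin{lemma}\label{hecke}
Suppose that $N=2$ and $\mu c=q\mu$ with $q^2\neq1$. Then $B\cong\Lambda$ as algebras.
\end{lemma}
\begin{proof}
As $\mu$ is nondegenerate, $u\mapsto\mu\circ(u\ot V)$ is a bijection $\Ext^i(\k,V)\to\Ext^i(V,A_2)$, both over $K$ and over $B$. Lemma \ref{zeta}(2) therefore gives $(q^2-1)\zeta=0$. Let $u_0\in\Ext^1_B(\k,V)$ be the class of $M_1$.

Define an endomorphism $\theta$ of $\Ext^1_B(\k,V)$ by $\mu\circ(\theta u\ot V)=\mu\circ(V\ot u)$. Naturality of $c_{V,-}$ shows that $\theta=q^{-1}$ on $\Ext^1_K(\k,V)$. On the extensions $\mu\circ(u_0\ot V)$ and $\mu\circ(V\ot u_0)$, the action $V\ot V\to A_2$ of $V\subseteq J/J^2$ is $\mu$ and $\mu c=q\mu$ respectively. Hence $\theta u_0-qu_0\in\Ext^1_K(\k,V)$. Since $q\neq q^{-1}$, there is $u\in u_0+\Ext^1_K(\k,V)$ with $\theta u=qu$. We now let $M_1$ represent $u$.

Let $0\to A_2\to M'\to V\to0$ represent $w=\mu\circ(u\ot V)$. The identity $(u\ot V)\circ u=-(V\ot u)\circ u$ gives $w\circ u=-q\,w\circ u$, so $w\circ u=0$. Thus there is an extension $0\to M'\to M\to\k\to0$ with $M/A_2\cong M_1$. It satisfies $JM=M'$. As $M'$ is the pushout of $M_1\ot V$ along $\mu$, we have a $B$-linear map
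$$M\ot V\to M_1\ot V\to M'\subseteq M.$$
Applying it twice gives $M\ot V\ot V\to\k\ot V\ot V\xrightarrow{\mu}A_2$, and applying it three times gives $0$. So $M$ is a free right $A$-module of rank one, and Lemma \ref{verma} applies.
\end{proof}

\begin{proposition}\label{two}
Suppose that $B$ is not wild, $K$ is not semisimple and $\dim V=2$. Then either $B\cong\Lambda$ as algebras, or $K$ has Loewy length $2$ and $V$ is projective.
\end{proposition}
\begin{proof}
By Lemma \ref{family}, some $K_\E$-module $X\neq0$ is projective over $K$. If $K_\E$ were semisimple, then $\k$ would be a summand of $X\ot X^*$, and $K$ would be semisimple. So neither $K_\E$ nor $K_V$ is semisimple. In particular $V$ is indecomposable. As $\Ext^1_K(\k,\k)=0$, we get $\E^K=\End_K(V)=\k$.

Let $\gamma:V\to V^{**}$ be the Drinfeld isomorphism in $\YD$, viewed as an operator on $V$. Then $\gamma h=S^2(h)\gamma$, and $\tr_\gamma(a)=\tr(\gamma a)$ defines a morphism $\E\to\k$ in $\YD$. Since $S$ has finite order, a power of $\gamma$ is scalar. So $\gamma$ is diagonalizable. Let $\rho$ be the ratio of its eigenvalues. As $K_V$ is not semisimple, $\rho\neq1$.

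\emph{Case 1: $\rho=-1$.} Let $\E_0=\ker\tr_\gamma$ and $W=\E_0/\k1$. In an eigenbasis of $\gamma$, the space $W$ is spanned by the off-diagonal matrix units. So $\tr_\gamma(ab)$ is a nondegenerate alternating $K$-linear form $W\ot W\to\k$. The adjoint of $h$ for this form is $S(h)$, so $S^2(h)$ and $h$ act alike on $W$. Thus $K_W$ is semisimple, and tensor products of simple $K_\E$-modules are semisimple.

The Hopf algebra $K_\E$ is of finite type by Lemma \ref{family}. By \cite[Theorem 5.6]{YLL23} (see \cite[Theorem 1.1(1)]{YL24}), the injective hull of $\k$ over $K_\E$ has a one-dimensional second socle layer. Extend $\id_\k$ to a map from $\E_0$ to this injective hull. Its image has dimension $\leq2$. If the image were $\k$, then $\E_0\cong\k\oplus W$, and the surjection $\E_0\ot\E_0\to\E$ would make $K_\E$ semisimple. So the kernel is a line $\k f$.

As $W$ is semisimple, $\E_0=E\oplus\k f$, where $E=\k1+\k e$ is a non-split extension of a character $\eta$ by $\k$. The form on $W$ shows that $\k f\cong\eta^{-1}$ and that $ef,fe\notin\E_0$. Hence $\E=E\oplus Ef=E\oplus fE$, which gives
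$$\E\cong E\oplus(E\ot\eta^{-1}),\qquad\eta^{-1}\ot E\cong E\ot\eta^{-1}.$$
Since $E$ is a subalgebra, $E\ot E\cong E\oplus(E\ot\eta)$. Thus for $n\geq1$, $\E^{\ot n}$ is a sum of indecomposable modules $E\ot\eta^i$. By Lemma \ref{family}, $E$ is projective. Each simple module $T$ now embeds in the injective module $E\ot T$ of length $2$, so $\rad^2K=0$. Also $V$ is a summand of $E\ot V$, hence projective.

\emph{Case 2: $\rho^2\neq1$.} Suppose first that $N\geq3$, and take $E$ from Lemma \ref{E}. As $\tr_\gamma(1)\neq0$, we have $E=\k\oplus\k f$ in $\YD$, with $\tr_\gamma(f)=0$. The character of $\k f$ is non-trivial, so $f^2\in\k$.

If $f^2\neq0$, this character has order $2$. The element $\gamma f\gamma^{-1}$ has the same character, so $f\gamma f\gamma^{-1}\in\E^K=\k$. Thus $f$ is an invertible eigenvector for conjugation by $\gamma$. Since $\rho^2\neq1$, it is diagonal, hence proportional to $\operatorname{diag}(1,-1)$. Then $\tr_\gamma(f)=0$ gives $\rho=1$, a contradiction.

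If $f^2=0$, then $fV$ is a one-dimensional subobject of $V$ in $\YD$. The Drinfeld isomorphisms for the braiding and for the inverse braiding are mutually inverse scalars on $fV$, and also on $V/fV$. They are proportional on $V$, as $\End_K(V)=\k$. So $\rho=\rho^{-1}$, a contradiction.

Hence $N=2$. Write $1+c=\iota\mu$ with $\iota:A_2\to V\ot V$, and define $q$ by $\mu\iota=1+q$. Then $\mu c=q\mu$, so $q\neq0$. Also $\iota\neq0$, since otherwise the Nichols algebra of $V$ would be $\k\oplus V$, which is not Frobenius. The following computation is familiar from the theory of Hecke symmetries \cite{Gur90}. The quantum symmetrizer in degree $3$ equals
$$(1+c_1)(1+c_2)(1+c_1)-q(1+c_1),$$
and it vanishes. If $P$ and $Q$ are the $2\times2$ matrices of $\mu$ and $\iota$, this means that $Q^{t}P^{t}QP=q$. Put $\gamma_0=QP^t$. Then $\tr\gamma_0=1+q=q\tr\gamma_0^{-1}$. The functional $a\mapsto\mu(a\ot1)\iota=\tr(\gamma_0a)$ on $\E$ is $K$-linear, and $\Hom_K(\E,\k)\cong\Hom_K(V,V^{**})$ is one-dimensional. So $\gamma_0$ is proportional to $\gamma$, and $\rho+\rho^{-1}=q+q^{-1}$. Therefore $q^2\neq1$, and Lemma \ref{hecke} applies.
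\end{proof}

\subsection{Proofs of the main theorems}\label{sub:end}

\begin{lemma}\label{cubic}
Suppose that $K$ has Loewy length $2$, $\zeta=0$, and $V$ is one-dimensional or projective of dimension $2$. If $A$ has a cubic quotient, then $B$ is wild.
\end{lemma}
\begin{proof}
The hypotheses imply that $V$ has a one-dimensional top. Let $G$ be the group of characters of $B$, and let $\m$ be the kernel of $B\to\k^G$. It is a Hopf ideal. Write $\bigoplus_n\m^n/\m^{n+1}=A'\#\k^G$, and let $\m_K=\m/J$. There is an exact sequence of Hopf bimodules over $\k^G$,
$$J/(J\m+\m J)\to\m/\m^2\to\m_K/\m_K^2\to0,$$
whose outer terms have rank one. The same construction applies to $\Lambda$, with the same outer terms, and there the first map is injective. Since $\bar B\cong\Lambda/\Lambda_{\geq2}$ by Lemma \ref{verma}, a dimension count shows that it is injective for $B$ as well.

Yetter--Drinfeld modules over $\k^G$ are semisimple. So in both cases $A'_1=\k x\oplus\k y$ is of diagonal type, where $y$ comes from the left term. The scalar $q$ with $c(y\ot y)=q\,y\ot y$ is the same for $B$ and for $\Lambda$.

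The algebra $\Lambda$ maps onto $(\k[t]/(t^3))\#\k^G$. In the case of $\Lambda$, the element $y$ is the class of an element of $V$ that maps to $t$. Thus $y^2\neq0$, and so $q\neq-1$. In the case of $B$, it follows that $\ker(1+c)$ lies in the span of $x\ot x$ and $y\ot x-a\,x\ot y$ for some $a\neq0$. Hence $A'$ maps onto $D_a$. By Lemma \ref{chev}, $B/\bigcap_n\m^n$ is wild.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{main2}]
If $H=H_{[0]}$, Theorem \ref{main2} is trivial, so let $J\neq0$. We know that $B$ is not wild if $\Lambda$ is not wild. Conversely, assume that $B$ is not wild. Then $\dim A_n\leq2$ for all $n$, by Lemma \ref{layers}.

Let $K$ be semisimple. If $\dim V=1$, then $B$ and $\Lambda$ are Nakayama algebras, hence of finite type. If $\dim V=2$, Corollary \ref{list} and Lemma \ref{chev} show that (i) holds. Whenever (i) holds, $\Lambda$ is tame by \cite[Theorem 1.2]{YL24}, and then $B$ is tame by Lemma \ref{family}.

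Let $K$ be non-semisimple and $\dim V=1$, so that $c$ is a scalar $q\neq1$. Suppose that $q\neq-1$. Then $A$ has a cubic quotient, and $\zeta=0$ by Lemma \ref{zeta}(2). Lemma \ref{verma} gives $\bar B\cong K[z;\phi]/(z^2)$, so $\rad^2K=0$ by Lemma \ref{skew}. This contradicts Lemma \ref{cubic}. Hence $q=-1$ and $\dim A=2$. By Lemma \ref{odd}, $B\cong\Lambda$ as algebras.

Let $K$ be non-semisimple and $\dim V=2$. If $B\not\cong\Lambda$, then $K$ has Loewy length $2$ and $V$ is projective, by Proposition \ref{two}. In this case $\zeta=0$, so (iii) holds by Lemma \ref{cubic}. Then $\Lambda$ is tame by Theorem \ref{graded}, and $B$ is tame by Lemma \ref{family}.

Thus $B$ and $\Lambda$ always have the same type. For non-semisimple $K$, this type is given by Theorem \ref{graded}. The last assertion of Theorem \ref{main} is Corollary \ref{list}.
\end{proof}

\section{Examples}\label{s6}

\begin{example}\label{ex}
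Let $q$ be a primitive $n$th root of unity, $n\geq2$. Let $G=\langle g\rangle\times\langle h\rangle$, with $g$ of order $2n$ and $h$ of order $2$. Consider the Nichols algebra of diagonal type generated by $x,y$, whose bosonization satisfies
$$\Delta(x)=x\ot1+g\ot x,\qquad\Delta(y)=y\ot1+h\ot y,$$
$$gx=-xg,\qquad hx=xh,\qquad gy=qyg,\qquad hy=-yh.$$
It has dimension $4n$ and basis $y^iz^jx^l$, where $z=xy-qyx$, $0\leq i,l\leq1$ and $0\leq j<n$; compare \cite{HL09}. Grade the bosonization by the degree in $y$. Its part of degree $0$ has a cocycle deformation $K$ in which $x^2=1-g^2$ \cite{Mas01}. Pulling this cocycle back along the projection onto degree $0$, we obtain a graded Hopf algebra $\Lambda=A\#K$. Here $V=\k y+\k z$, $N=n$ and $\dim A_2\leq2$.

The element $g^2$ is central in $K$. The part of $K$ where $g^2=1$ has Loewy length $2$, and the other blocks are matrix algebras. A nonzero Hopf ideal of $K$ contains a nonzero skew-primitive element, and no such element lies in $\rad K$. Hence $H=\Lambda^*$ has Hopf coradical $K^*$.

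One computes $x\cdot y=z$ and $x\cdot z=(1-q^2)y$. So $V$ is projective, and it is simple if $n\geq3$. Condition (iii) holds, and $H$ is a Hopf algebra of tame corepresentation type, of dimension $16n^2$, without the dual Chevalley property. On the other hand, $y^2=0$ and $zy=-qyz$ in $A$. For $n\geq3$, the algebra $A$ is therefore of the form (5), and it is wild by Lemma \ref{skew}.

The dual of the tensor product of $K$ with Sweedler's Hopf algebra is an instance of case (ii).
\end{example}

\begin{example}\label{ex2}
Over an algebraically closed field of characteristic $2$, let $H$ be the dual of the group algebra of $SL_2(\mathbb F_5)$. The Sylow $2$-subgroups of this group are quaternion, so $H^*$ is tame \cite{Erd90}. Here $K$ is the group algebra of the alternating group on five letters, and $\gr(H)^*\cong K[z]/(z^2)$. Since $\rad^2K\neq0$, this algebra is wild by Lemma \ref{skew}, whose proof works in any characteristic. So Theorem \ref{main2} needs a hypothesis on the characteristic.
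\end{example}

\end{document}
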